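# Multi-particle Riccati systems with the Painlevé property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Systems of $N$ particles in the plane governed by the equations $\dot z_k=z_k^2+q(z_1,\dots,z_N,t)$ are studied, where $q$ is an arbitrary polynomial in the particle positions. It is proved that the Painlevé property forces $q$ to have degree at most two and to depend on at most four particles, however large $N$ is. All systems with this property in which $q$ depends on four particles are found and integrated in elliptic functions. They form one infinite series and five exceptional systems. As an application, the integration of symmetric quadratic systems of two and three particles by Demina and Kudryashov is extended to a necessary and sufficient criterion for every $N\ge4$.

## 1. Introduction

Since the work of Kovalevskaya and Painlevé, the absence of movable critical points has served to single out the differential equations that define functions. Equations of the second order with this property were classified by Painlevé and Gambier [1]. Polynomial equations of the third order were treated by Chazy [2] and Cosgrove [3]. Much less is known about systems whose dimension is not fixed in advance.

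Demina and Kudryashov [4] studied polynomial systems of identical particles by passing to the polynomial whose roots are the particle positions. They reduced the general non-autonomous quadratic system of two or three particles to one equation of the second or third order. The system is then integrated whenever this equation occurs in the lists just mentioned. For homogeneous systems of $N$ identical particles, Buchstaber and Bunkova [5] had obtained an equation of order $N$. Neither work determines which systems with $N\ge4$ have the Painlevé property.

In this article we consider the systems

$$\dot z_k=z_k^2+q(z,t),\qquad k=1,\dots,N,\qquad z=(z_1,\dots,z_N),\tag{1.1}$$

where $q$ is a polynomial in $z$ with coefficients holomorphic in $t$. We do not require $q$ to be quadratic, homogeneous, autonomous or symmetric. A quadratic system $\dot Z_k=\alpha(t)Z_k^2+\beta(Z,t)Z_k+\gamma(Z,t)$ takes the form (1.1) in the variables $z_k=\alpha Z_k+(\beta+\dot\alpha/\alpha)/2$, provided this substitution is invertible. Hence (1.1) covers the generic quadratic systems of [4, 5], the Euler top and the Darboux–Halphen system.

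The closest earlier classification is due to Maier [6]. He integrated the generalized Darboux–Halphen systems, which generically amount to (1.1) with $N=3$ and a constant quadratic form $q$, and listed the proper ones with the Painlevé property. His list rests on the results of Garnier [7] and Carton-LeBrun [8] on simplified third-order equations. Other three-dimensional quadratic systems were classified by Guillot [9]. Halphen-type systems in more variables were constructed from linear equations by Ohyama [10]. The reduction of an array of identical Riccati equations to three variables is well known [11, 12].

Our main result, Theorem 3.1, holds for all $N$ and all degrees of $q$. It shows that at most four particles can enter $q$ and gives the complete list for four. To our knowledge both the bound and the list are new. We do not claim novelty for the autonomous scalar equations that arise on fixing the cross-ratios of the particles: apart from the Schwarzian case, they lie in the class studied in [7, 8]. Our proofs do not use the tables of those works.

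The article is organized as follows. Section 2 describes the method. In section 3 we state the main theorem and bound the degree of $q$. Section 4 treats homogeneous systems by means of a linear equation. In section 5 we integrate the four-particle systems and finish the proof. Section 6 is devoted to identical particles.

## 2. Method applied

Let the coefficients of a system be holomorphic in a disc $\Omega$. We say that the system has the *Painlevé property* (PP) if every solution that can be continued holomorphically along a closed path in $\Omega$ returns to its initial value. We use three standard consequences of the dependence of solutions on parameters. The first two are Painlevé's $\alpha$-method [1].

- **(R1)** The PP passes to invariant linear subspaces and to limits of rescaled systems.
- **(R2)** Let a solution depend holomorphically on a parameter $\varepsilon$ and satisfy a system with the PP for $\varepsilon\neq0$. If it can be continued along a closed path for $\varepsilon=0$, then each of its Taylor coefficients in $\varepsilon$ returns to its initial value.
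- **(R3)** It suffices to verify the PP for a dense set of initial values.

Along a solution of (1.1) all $z_k$ obey the same Riccati equation, so their cross-ratios are constant. We call the $k$-th particle *active* if $q$ depends on $z_k$, and *passive* otherwise.

Consider a subsystem of at least three particles that contains all active ones. It has the PP if and only if the whole system does. In one direction, set the remaining particles equal to one of the subsystem and use (R1). In the other, express them through cross-ratios and use (R3).

Let the $z_k$ be pairwise distinct. Then $z_k=-\dot\psi_k/\psi_k$, where $\ddot\psi_k+q\psi_k=0$. In a basis $\psi,\ \psi\tau$ of solutions of this linear equation we may take $\psi_k=\psi\,(\tau-c_k)$ with distinct constants $c_k$. Since $\psi^2\dot\tau$ is constant,

$$z_k=\frac{\ddot\tau}{2\dot\tau}-\dot\tau\,\xi_k,\qquad \xi_k=\frac1{\tau-c_k}.\tag{2.1}$$

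Conversely, for any nonconstant $\tau(t)$ the functions (2.1) satisfy $\dot z_k-z_k^2=\frac12\{\tau,t\}$, where $\{\tau,t\}$ is the Schwarzian derivative. One constant $c_k$ may be placed at infinity. Then $\xi_k=0$ and the factor $\tau-c_k$ is omitted from all products. For fixed $c_k$ and $N\geq3$, both $\tau$ and $\dot\tau$ are rational functions of $z$.

The class (1.1) and the PP are preserved by the changes of time

$$\tilde t=\Theta(t),\qquad z_k=\dot\Theta\,\tilde z_k+\theta,\qquad \theta=\frac{\ddot\Theta}{2\dot\Theta},\qquad \tilde q=\frac{q-\dot\theta+\theta^2}{\dot\Theta^{2}}.\tag{2.2}$$

Throughout, $\mathbf 1=(1,\dots,1)$. In rescalings the new time is denoted by $T$.

## 3. Polynomial multi-particle dynamical systems

For weights $a_k$, $b_k$ with $\sum a_k=\sum b_k=2$ we put

$$U=\tfrac12\sum a_kz_k,\qquad V=\tfrac12\sum b_kz_k,\qquad q_{n,a,b}=-\tfrac12\sum a_kz_k^2-\frac{2}{n-1}\,UV.\tag{3.1}$$

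The last term is absent if $n=\infty$.

**Theorem 3.1.** *Let $N\ge2$ and let system (1.1) have the PP. Then $q$ has degree at most two, and at most four particles are active. If four particles are active, then after renumbering and a local change (2.2) the polynomial $q$ is one of the following.*

*The series $S_n$, where $n\in\mathbb Z\setminus\{0,1\}$ or $n=\infty$:*

$$q=q_{n,a,b}+\lambda(t)U+h(t),\qquad a=b=\left(\tfrac12,\tfrac12,\tfrac12,\tfrac12\right).$$

*If $n\ge2$ or $n=\infty$, the functions $\lambda$, $h$ are arbitrary. If $n\le-1$, they must be such that $\psi^{n-1}$ has zero residue at every zero of every nontrivial solution of*

$$\ddot\psi=\lambda\dot\psi+\frac{2h}{n-1}\,\psi.\tag{3.2}$$

*The exceptional systems $q=q_{2,a,b}$ with the following weights:*

| | $a$ | $b$ |
|---|---|---|
| $E_1$ | $(0,0,0,2)$ | $(1,1,1,-1)$ |
| $E_2$ | $(0,0,\frac12,\frac32)$ | $(1,1,1,-1)$ |
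| $E_3$ | $(0,\frac12,\frac12,1)$ | $(1,1,1,-1)$ |
| $E_4$ | $(0,0,\frac34,\frac54)$ | $(1,1,0,0)$ |
| $E_5$ | $(0,\frac12,\frac34,\frac34)$ | $(1,1,0,0)$ |

*Conversely, all these systems have the PP for every $N\ge4$.*

*Remark 1.* If at most three particles are active, section 2 reduces the question to $N\le3$, the range considered in [4, 6].

*Remark 2.* The residue condition is one polynomial differential equation for $\lambda$ and $h$. It is of the kind familiar from Gambier's equation [1, 13]. For $n=-1$ it reads $\lambda=0$. For $n\le-2$ one can remove $\lambda$ by (2.2). With $J=2h/(n-1)$, the condition is then $J=0$, $\dot J=0$ and $\ddot J=3J^2$ for $n=-2,-3,-4$ respectively.

*Remark 3.* The simplest exceptional system is $E_1$, namely $\dot z_k=z_k^2-z_4(z_1+z_2+z_3)$.

We begin the proof with the degree.

**Lemma 3.2.** *If (1.1) has the PP and $N\ge2$, then $q=q_2(z,t)+\ell(z,t)+h(t)$, where $q_2$ is a quadratic form and $\ell=\sum\ell_k(t)z_k$. For each $t_0$ the autonomous system with $q=q_2(z,t_0)$ has the PP. If $z_k$ does not occur in $q_2$, then $\ell_k\equiv0$.*

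*Proof.* Put $m=z_N$ and $x_k=z_k-z_N$ for $k<N$, so that

$$\dot x_k=x_k(2m+x_k),\qquad \dot m=m^2+q=\sum_iP_i(x,t)\,m^i.$$

Fix a generic point $t_0$. We apply (R1) repeatedly.

Suppose that the degree $d$ in $m$ is at least three. The scaling $m=M/\varepsilon$, $t=t_0+\varepsilon^{d-1}T$ gives in the limit $x_T=0$, $M_T=P_dM^d$. This system has branched solutions. Hence $d\le2$.

The scaling $m=M/\varepsilon$, $t=t_0+\varepsilon T$ now gives $x_T=2Mx$, $M_T=P_2(x)M^2$. Suppose that $P_2$ restricts to a nonconstant polynomial $p(u)$ on some line $x=ux^0$. Put $u=u_0(1+v/p(u_0))$, $M=W/p(u_0)$ and let $u_0\to\infty$. We get $v_T=2W$, $W_T=W^2$, so $v=-2\log T$ is multivalued. Thus $P_2$ does not depend on $x$. Write $c=P_2(t_0)$.

Next suppose that $d=\max(\deg P_1,\frac12\deg P_0)>1$. Scale $m=M/\varepsilon$, $x=\varepsilon^{-1/d}X$, $t=t_0+\varepsilon T$, and restrict the limit system to a generic line $X=uX^0$. This gives

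$$u_T=2Mu,\qquad M_T=cM^2+Au^dM+Bu^{2d},\qquad (A,B)\ne(0,0),$$

where $A=0$ if $d$ is not an integer. If $c\ne2d$, the equation

$$By^2-\frac{A}{2d}\,y+\frac{c-2d}{4d^2}=0$$

has a root $y\neq0$. Then $M=-1/(2dT)$, $u=(y/T)^{1/d}$ is a branched solution. If $c=2d$, the variation of $u$ along the solution $u=0$, $M=-1/(cT)$ is $T^{-1/d}$, contrary to (R2). Hence $\deg q\le2$.

The second assertion follows from the scaling $z=Z/\varepsilon$, $t=t_0+\varepsilon T$. For the third, scale only $z_k=Z/\varepsilon$ and the time. In the limit $Z_T=Z^2$ and $z_{j,T}=\ell_k(t_0)Z$ for $j\ne k$. A logarithm appears unless $\ell_k(t_0)=0$. ∎

## 4. Multi-particle dynamical systems corresponding to linear equations

In this section $N\ge3$, and $q$ is a quadratic form with constant coefficients and polar form $q(\cdot,\cdot)$. We set

$$n=\frac{q(\mathbf 1)-1}{q(\mathbf 1)+1},\qquad \kappa=\frac1n-1=\frac2{q(\mathbf 1)-1},\qquad s_k=\kappa\,\frac{\partial q}{\partial z_k}(\mathbf 1).$$

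The last two quantities are defined for $n\ne0$, and $\sum s_k=2(1+1/n)$.

The following theorem integrates every such system with $n\ne0$, whether or not it has the PP. It extends the constructions of Maier [6] for $N=3$ and of Ohyama [10] for Halphen-type systems.

**Theorem 4.1.** *Let $n\neq0$. There are constants $\gamma_{ij}=\gamma_{ji}$ such that*

$$Q(\xi):=\frac2\kappa\,q(\xi)-\frac1{4\kappa^2}\Big(\sum s_k\xi_k\Big)^2+\frac1{2\kappa}\sum s_k\xi_k^2=\sum_{i<j}\gamma_{ij}(\xi_i-\xi_j)^2.\tag{4.1}$$

*The solutions of (1.1) with distinct $z_k$ are given by (2.1), where the $c_k$ are arbitrary distinct constants and*

$$\frac{dt}{d\tau}=y^{\kappa}\prod_k(\tau-c_k)^{-s_k/2},\qquad \frac{d^2y}{d\tau^2}+Q(\xi)\,y=0.\tag{4.2}$$

*Proof.* We have $q(\mathbf 1,\xi)=\sum s_k\xi_k/(2\kappa)$ and $\sum s_k=2(\kappa+2)$. It follows that $Q(\mathbf 1,\xi)=0$. So $Q$ depends only on the differences of the $\xi_k$, which gives (4.1).

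Regard $A=\ddot\tau/(2\dot\tau^2)=-t_{\tau\tau}/(2t_\tau)$ as a function of $\tau$. Then $z=\dot\tau(A\mathbf 1-\xi)$ and $\frac12\{\tau,t\}=\dot\tau^2(A_\tau+A^2)$. Hence (1.1) is equivalent to the Riccati equation

$$A_\tau+A^2=q(A\mathbf 1-\xi).\tag{4.3}$$

Substituting $A=\frac14\sum s_k\xi_k-\kappa y_\tau/(2y)$ and using $d\xi_k/d\tau=-\xi_k^2$, we obtain (4.2). ∎

For a set $I$ of particles, let $\eta_I$ have entries $1$ on $I$ and $-1$ elsewhere. Define

$$F_I(w)=w^2-1-q(w\mathbf 1+\eta_I),\qquad \Gamma_I=\sum_{i\in I,\ j\notin I}\gamma_{ij},\qquad \nu_I^2=1-4\Gamma_I.$$

Take $\xi_k=1/\tau$ on $I$ and $\xi_k=0$ elsewhere. Then $A=(1-w)/(2\tau)$ solves (4.3) exactly when $F_I(w)=0$. The linear equation has the solutions $y=\tau^{(1\pm\nu_I)/2}$. Hence the roots of $F_I$ are

$$\tfrac12\left(S_I\pm\kappa\nu_I\right),\qquad S_I=1+\frac1n-\sum_{k\in I}s_k.\tag{4.4}$$

We call them the *pair* of $I$. Let $\mathcal E=\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$.

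**Lemma 4.2.** *Assume the PP. Then $n\in\mathbb Z\setminus\{0,1\}$ or $n=\infty$, and in particular $\kappa<0$. For every nonempty proper set $I$, both roots of $F_I$ lie in $\mathcal E$. The pair is either **standard**, that is of the form $\{w,w/n\}$, or **exceptional**. In the latter case one root is nonzero, and the quotient of the root of smaller modulus by the other is as follows:*

| $n$ | $2$ | $3$ | $4$ | $6$ | $\infty$ |
|---|---|---|---|---|---|
| quotient | $0,\ -\frac12,\ -1$ | $-\frac13,\ -1$ | $-\frac12$ | $-\frac23$ | $-1$ |

*Proof.* The difference $\delta=z_i-z_j$ satisfies $\dot\delta=(z_i+z_j)\delta$. If $n\ne\infty$, there is the solution $z_k=-1/((1+q(\mathbf 1))t)$. Along it the variation of $\delta$ is $t^{n-1}$. So $n$ is an integer, and $n\neq1$ by definition.

The plane $z=r(w\mathbf 1+\eta_I)$ is invariant. On it

$$\dot r=2wr^2,\qquad \dot w=-rF_I(w).$$

Suppose $n=0$. The vectors $\eta_I$ span $\mathbb C^N$ and $q(\mathbf 1)=1$, so we can choose $I$ with $q(\mathbf 1,\eta_I)\ne0$. In the variables $m=rw$, $p=1/w$ we have $\dot p=-2q(\mathbf 1,\eta_I)mp^2+O(p^3)$. The second variation along $p=0$, $m=-1/(2t)$ contains $\log t$. Hence $n\ne0$.

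Let $w'\ne0$ and $w''$ be the roots of $F_I$, and consider the solution $w=w'$, $r=-1/(2w't)$. Either $I$ or its complement contains two particles. The variation of their difference is $t^{-1\mp1/w'}$, so $w'\in\mathcal E$. The variation of $w$ is $t^{\rho'}$, where

$$\rho'=\frac{w''-w'}{\kappa w'}.$$

Thus $\rho'$ is an integer. It is not zero, because a double root produces $\log t$ in the second variation.

Define $\rho''$ in the same way, with $\rho''=\infty$ if $w''=0$. Then

$$\frac1{\rho'}+\frac1{\rho''}+\frac1n=1,\qquad \frac{w''}{w'}=-\frac{\rho'}{\rho''}.$$

If $\rho'$ or $\rho''$ equals $1$, the pair is standard. Otherwise $(\rho',\rho'',n)$ is a permutation of one of the classical triples $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, $(2,2,\infty)$. This gives the table. The pair $\{0,0\}$ is standard. ∎

The next lemma is where the freedom in the constants $c_k$ is used.

**Lemma 4.3.** *Assume the PP. Let the pair of $\{k\}$ be $w'>w''$ with $w'>0$, and let $\nu=(w'-w'')/|\kappa|$ be an integer. Then, for every choice of the $c_j$, the linear equation (4.2) has no logarithmic solution at $c_k$. In particular:*

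1. *If the pair is $\{1,1/n\}$, then particle $k$ is passive.*
2. *If $\nu=2$, then $\gamma_{ij}=e_ie_j$ for all $i\ne j$, where $e_k=-\frac12$ and $\sum e_j=1$.*

*Proof.* Put $c_k=0$, $w'=1/p$ and $\phi=\tau^{1/p}$. Take a solution $y=\tau^{(1-\nu)/2}(1+O(\tau\log\tau))$. By (4.2) and (4.4), $dt/d\phi$ tends to a nonzero constant as $\phi\to0$, uniformly in sectors of bounded angle. So $t$ tends to a point $t_0$, and the solution $z(t)$ can be continued through a full turn along every small circle about $t_0$. By the PP it is single-valued there.

For $j\ne k$,

$$z_j-z_k=\frac{d}{dt}\log\frac{\tau}{\tau-c_j}=\frac{p+o(1)}{t-t_0}.$$

Hence $\tau$ is holomorphic at $t_0$, with a zero of order $p$. Then $t$ is a convergent series in $\tau^{1/p}$, and (4.2) shows that $y$ contains no logarithm.

Now expand $Q=\Gamma_k\tau^{-2}+\alpha\tau^{-1}+\beta+\dots$. With $\xi_j$ evaluated at $\tau=0$,

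$$\alpha=-2\sum_{j\ne k}\gamma_{kj}\xi_j,\qquad \beta=3\sum_{j\ne k}\gamma_{kj}\xi_j^2+\sum_{i<j;\ i,j\ne k}\gamma_{ij}(\xi_i-\xi_j)^2.$$

Since the $c_j$ are arbitrary, these $\xi_j$ are independent variables.

In case 1 we have $s_k=0$ and $\nu=1$. Absence of logarithms means $\alpha=0$, so all $\gamma_{kj}$ vanish. By (4.1), $q$ does not depend on $z_k$.

In case 2 we have $\Gamma_k=-\frac34$, and absence of logarithms means $\alpha^2+\beta=0$. The coefficient of $\xi_i\xi_j$ gives $\gamma_{ij}=4\gamma_{ki}\gamma_{kj}$. It remains to put $e_j=-2\gamma_{kj}$ for $j\neq k$. ∎

Suppose that $\gamma_{ij}=e_ie_j$ with $\sum e_j=1$. Then $y_1=\prod(\tau-c_j)^{e_j}$ solves the linear equation, and $\nu_I=\pm(1-2\sum_Ie_j)$. Put

$$a_j=\tfrac12s_j-\kappa e_j,\qquad b_j=n\left(\tfrac12s_j+\kappa e_j\right).$$

Then $\sum a_j=\sum b_j=2$, and (4.1) gives $q=q_{n,a,b}$. By (4.4) the pair of $I$ is

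$$u_I=1-\sum_{j\in I}a_j,\qquad v_I=\frac1n\Big(1-\sum_{j\in I}b_j\Big).\tag{4.5}$$

For $n=\infty$ we shall need only the case $\frac12s_j+\kappa e_j=0$, in which $b$ plays no role.

**Theorem 4.4.** *Let the system have the PP, let $N\ge4$, and let all particles be active. Then $N=4$, and $q$ is one of the forms $q_{n,a,b}$ of Theorem 3.1.*

*Proof.* From $\Gamma_{\{i,j\}}=\Gamma_i+\Gamma_j-2\gamma_{ij}$ we get

$$\sum_{i<j}\Gamma_{\{i,j\}}=(N-2)\sum_k\Gamma_k.$$

All $\nu_I$ are real by Lemma 4.2, so $\Gamma_{\{i,j\}}\le\frac14$. If $|\nu_k|\le\frac12$ for all $k$, then $\Gamma_k\geq\frac3{16}$ and

$$\frac{N(N-1)}8\ge\frac{3N(N-2)}{16}.$$

This forces $N=4$ and equality throughout, so that $\gamma_{ij}=\frac1{16}$. We have shown:

$$\text{if all }|\nu_k|\le\tfrac12,\ \text{ then }N=4\text{ and }\gamma_{ij}=e_ie_j\text{ with all }e_j=\tfrac14.\tag{4.6}$$

*The case $n=-1$.* All pairs have the form $\{w,-w\}$. Hence $s_k=0$, and Lemma 4.3 gives $|\nu_k|=|w|\le\frac12$. By (4.6) we obtain the form of $S_{-1}$.

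From now on $n\ne-1$. Put $L=\frac12(1+1/n)>0$, so that $S_k=2L-s_k$ and $\sum s_k=4L$. An active particle with a standard pair $\{w,w/n\}$ has $w\le\frac12$, and therefore $S_k=2Lw\le L$.

*The case where every particle with an exceptional pair has $S_k<L$.* Then all $s_k\ge L$. Hence $N=4$, all $s_k=L$, and all pairs of single particles are $\{\frac12,\frac1{2n}\}$. So $|\nu_k|=\frac12$, and (4.6) gives the form of $S_n$.

In the remaining case some particle, say the first, has an exceptional pair with $S_1\ge L$. The table in Lemma 4.2 leaves two possibilities: $n=3$ with the pair $\{1,-\frac13\}$, and $n=2$ with the pair $\{1,0\}$. In both $\nu=2$. So Lemma 4.3 applies, formula (4.5) holds, and $a_1=0$.

*The case $n=3$.* Here all $S_k\le L=\frac23$, so again $N=4$ and all $S_k=L$. Each pair is $\{1,-\frac13\}$ or $\{\frac12,\frac16\}$. Hence $6a_k\in\{0,3,5,8\}$. No three such numbers sum to $12$, so this case does not occur.

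*The case $n=2$.* Here $b_1=1$. Put $\mu_j=-2e_j=b_j-2a_j$. Since $u_j\in\mathcal E$, each $a_j$ is $0$ or at least $\frac12$. We first prove:

$$\text{if }v_k>0\text{ and }\nu=2(v_k-u_k)\in\{1,2,\dots\},\ \text{ then }\mu_j\in\mathbb Z_{\ge0}\text{ and }b_j\ge1\text{ for all }j\ne k.\tag{4.7}$$

A second solution of the linear equation is $y_1\int\prod(\tau-c_j)^{\mu_j}d\tau$, and $\mu_k=-1-\nu$. By Lemma 4.3 the integrand has zero residue at $c_k$. So the coefficient of $x^\nu$ in $\prod_{j\ne k}\left(1+x/(c_k-c_j)\right)^{\mu_j}$ vanishes for all $c_j$. This implies $\binom{\mu_j}{\nu}=0$, so $\mu_j\in\mathbb Z_{\ge0}$. As particle $j$ is active, $(a_j,b_j)\ne(0,0)$. Hence $b_j=2a_j+\mu_j\ge1$, and (4.7) follows.

For $k\ne1$, both $v_k$ and $v_{\{1,k\}}=v_k-\frac12$ lie in $\mathcal E$. Therefore

$$b_k\in\left\{-1,\,0,\,\tfrac13,\,\tfrac12,\,\tfrac23,\,1,\,2\right\}.$$

By Lemma 4.2, either $u_kv_k=0$ or $u_k/v_k\in\{2,\frac12,-1,-2,-\frac12\}$.

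Suppose that some $b_k=-1$. Then $v_k=1$ and $u_k\in\{\frac12,0,-\frac12,-1\}$, so (4.7) applies. The other $b_j$ are at least $1$ and sum to $3$. Hence $N=4$, these $b_j$ equal $1$, and $a_j=(1-\mu_j)/2\in\{0,\frac12\}$. Since $a_1=0$, we obtain $E_1$, $E_2$ or $E_3$.

Suppose now that all $b_k\ge0$. If $b_k=0$, then $v_k=\frac12$ and $u_k\in\{1,\frac14,0,-\frac14,-\frac12,-1\}$. The value $1$ would make the particle passive. The values $0,-\frac12,-1$ would give $\sum b_j\ge3$ by (4.7). Together with the restriction on $u_k/v_k$ for the fractional values of $b_k$, this gives:

| $b_k$ | $0$ | $\frac13$ | $\frac12$ | $\frac23$ |
|---|---|---|---|---|
| $a_k$ | $\frac34$ or $\frac54$ | $\ge\frac56$ | $\frac12$ or $\ge\frac78$ | $\ge\frac23$ |

There are at least three particles $k\ne1$. Their $b_k$ sum to $1$ and their $a_k$ sum to $2$. Their nonzero $b_k$ form one of four collections.

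- For $(\frac13,\frac13,\frac13)$ we get $\sum a_k\ge\frac52$.
- For $(\frac13,\frac23)$ we get $\sum a_k\ge\frac56+\frac23+\frac34>2$.
- For $(\frac12,\frac12)$, either $\sum a_k\ge\frac12+\frac78+\frac34>2$, or $1$ is a sum of terms $\frac34$ and $\frac54$. Both are impossible.
- For $(1)$ at least two particles have $b_k=0$. There are exactly two, with weights $a_k$ equal to $(\frac34,\frac54)$ or $(\frac34,\frac34)$. These are $E_4$ and $E_5$. ∎

## 5. Four-particle dynamical systems

We now complete the proof of Theorem 3.1. Let the system have the PP and at least four active particles, and discard the passive ones. By Lemma 3.2 and Theorem 4.4, $N=4$ and $q_2(\cdot,t)$ belongs to a countable list for generic $t$. Being holomorphic in $t$, it is constant. Thus $q=q_{n,a,b}+\ell(z,t)+h(t)$.

Write the solution in the form (2.1), and define $\sigma$ and $H$ by

$$\dot\sigma=\dot\tau\prod(\tau-c_k)^{-a_k},\qquad H=\dot\tau\prod(\tau-c_k)^{-b_k}.$$

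Then $U=\ddot\sigma/(2\dot\sigma)$ and $V=\dot H/(2H)$. The system is equivalent to the single equation

$$\dot U=-\frac2{n-1}\,UV+\ell(z,t)+h(t).\tag{5.1}$$

**The series $S_n$.** Here $U=V$. Scale $z=Z/\varepsilon$, $t=t_0+\varepsilon T$. For $\varepsilon=0$ there is the solution $Z_k=-3/(2T)$, $Z_j=1/(2T)$ for $j\ne k$, on which $U=0$. By (5.1), the first-order term of $U$ has derivative

$$\frac{\ell(\mathbf 1,t_0)-4\ell_k(t_0)}{2T}.$$

By (R2) all $\ell_k$ are equal, that is, $\ell=\lambda(t)U$.

Now (5.1) is a Riccati equation for $U$ alone. Moreover $\tau$ is an elliptic function of $\sigma$, since $\tau_\sigma^2=\prod(\tau-c_k)$. The general solution is

$$z_k=U+\dot\sigma X_k(\sigma),\qquad X_k=\tau_\sigma\Big(\tfrac14\sum_j\xi_j-\xi_k\Big).\tag{5.2}$$

If $n=\infty$, then $U$ and $\sigma$ are holomorphic in $\Omega$, and the PP holds. Otherwise

$$U=\frac{(n-1)\dot\psi}{2\psi},\qquad \dot\sigma=C\psi^{n-1},$$

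where $\psi$ solves (3.2) and $C\ne0$ is arbitrary. For $n\ge2$ the function $\sigma$ is holomorphic, so the PP holds.

Let $n\le-1$. If all residues of $\psi^{n-1}$ vanish, then $\sigma$ and hence (5.2) are single-valued. If some residue is nonzero, a circuit around that point adds a nonzero multiple of $C$ to $\sigma$. For generic $C$ this is not a period of the functions $X_k$, and the PP fails. This proves both directions of the theorem for $S_n$.

**The systems $E_1,\dots,E_5$.** In all five cases $a_1=0$ and $b_1=1$, so $z_1$ enters $q_{2,a,b}$ only through the term $-z_1U$. The change (2.2) with $\theta=\ell_1$ removes $z_1$ from $\ell$, so we assume $\ell_1=0$.

Scale $z_1=Z/\varepsilon$, $t=t_0+\varepsilon T$, leaving the other particles unscaled. For $\varepsilon=0$ there is a solution with $Z=-1/T$ and arbitrary constants $z_2,z_3,z_4$ subject to $U=0$. By (5.1), the first-order term $U^{(1)}$ of $U$ satisfies

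$$U^{(1)}_T=\frac{U^{(1)}}{T}+\ell(z,t_0)+h(t_0).$$

It contains $T\log T$ unless $\ell+h$ vanishes on the hyperplane $U=0$. Hence $h=0$ and $\ell=\lambda(t)U$.

Equation (5.1) now integrates to $UH=Kg(t)$, where $K$ is a constant and $g=\exp\int_{t_0}^t\lambda\,dt$. Equivalently,

$$\ddot\sigma=2Kg\,\frac{df}{d\sigma},\qquad \frac{df}{d\tau}=\prod(\tau-c_k)^{b_k-2a_k}.\tag{5.3}$$

Take $c_4=\infty$. For $E_1,E_2,E_3$ put $\varphi=\tau$. For $E_4,E_5$ take $c_3=0$ and put $\varphi=\sqrt\tau$. Then $f$ and $R=(d\varphi/d\sigma)^2$ are as follows.

| | $R(\varphi)$ | $f(\varphi)$ |
|---|---|---|
| $E_1$ | $1$ | $\int(\varphi-c_1)(\varphi-c_2)(\varphi-c_3)\,d\varphi$ |
| $E_2$ | $\varphi-c_3$ | $\int(\varphi-c_1)(\varphi-c_2)\,d\varphi$ |
| $E_3$ | $(\varphi-c_2)(\varphi-c_3)$ | $\int(\varphi-c_1)\,d\varphi$ |
| $E_4$ | $\varphi/4$ | $\frac23\varphi^3-2(c_1+c_2)\varphi-2c_1c_2/\varphi$ |
| $E_5$ | $\varphi(\varphi^2-c_2)/4$ | $2\varphi+2c_1/\varphi$ |

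If $\lambda=0$, equation (5.3) has the first integral

$$\dot\varphi^2=R(\varphi)\left(4Kf(\varphi)+C\right).\tag{5.4}$$

In each case the right-hand side is a polynomial of degree at most four. So $\varphi$ is an elliptic function, possibly degenerate, and (2.1) gives meromorphic $z_k$. Thus all five systems have the PP.

It remains to show that $\lambda=0$ is necessary. Scale $t=t_0+\varepsilon T$, $K=K_0/\varepsilon^2$ with $K_0\neq0$, and put $W=\varphi_T^2/R-4K_0gf$. By (5.3),

$$W_T=-4K_0\,\varepsilon\left(\lambda(t_0)+O(\varepsilon)\right)f.$$

For $\varepsilon=0$ the function $\varphi=\varphi_0(T)$ is a meromorphic solution of (5.4). Take a closed path on which the corresponding particles are finite. By the PP, $\tau$ and $\tau_T$ return to their initial values along it for small $\varepsilon$. By continuity so does $\varphi$, and hence so does $W$. Therefore

$$\lambda(t_0)\oint f(\varphi_0(T))\,dT=0.$$

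It suffices to find one solution for which $f(\varphi_0(T))$ has a nonzero residue.

For $E_4$ and $E_5$, the quartic in (5.4) does not vanish at $\varphi=0$. So $\varphi_0$ has a simple zero, at which $f$ has a simple pole.

For the other three systems take $C=0$ and a pole of $\varphi_0$. The residue is a nonzero multiple of the coefficient of $\varphi^{-1}$ in the expansion of $\sqrt{f/R}$ at infinity. The following choices make this coefficient nonzero.

- For $E_1$, take $f=\frac14\varphi^4-\varphi$. The coefficient is $-1$.
- For $E_2$, take $f=\frac13\varphi^3-\varphi$ and $R=\varphi$. The coefficient is $-\sqrt3/2$.
- For $E_3$, take $f=\frac12(\varphi-2)^2$ and $R=\varphi^2-1$. The coefficient is $-\sqrt2$.

Hence $\lambda\equiv0$. By section 2, adding passive particles preserves the PP. This completes the proof of Theorem 3.1. ∎

## 6. Dynamical systems of identical particles

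Consider the general symmetric quadratic system of $N$ particles $Z_k$. Put

$$m=\frac1N\sum Z_k,\qquad x_k=Z_k-m,\qquad D=\frac1N\sum x_k^2.$$

The system takes the form

$$\dot x_k=\beta_1(x_k^2-D)+(\beta_2m+\beta_3)x_k,\qquad \dot m=\beta_4m^2+\beta_5m+\beta_6+\beta_7D,\tag{6.1}$$

with seven arbitrary functions $\beta_i(t)$. For $N=3$ this is the class studied in [4], in different notation. We work near a generic value of $t$.

To state the result, fix a positive integer $j$ and a function $h$, and expand

$$\tfrac14(j^2-1)\left(\wp(x;g_2,g_3)-x^{-2}\right)+h(t_0+x)=\sum_{r\ge0}p_rx^r.$$

Define $\psi_0=1$, $\psi_i=0$ for $i<0$, and

$$i(i-j)\psi_i=\sum_rp_r\psi_{i-2-r}\quad(0<i<j),\qquad \Phi_j=\sum_rp_r\psi_{j-2-r}.$$

**Theorem 6.1.** *For $N\ge4$, system (6.1) has the PP exactly in the following cases.*

1. *$\beta_1\equiv0$, and the planar system $\dot u=(\beta_2m+\beta_3)u$, $\dot m=\beta_4m^2+\beta_5m+\beta_6+\beta_7u^2$ has the PP.*
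2. *$\beta_1\beta_2\not\equiv0$, and in the variables $z_k=\beta_1x_k+\frac12(\beta_2m+\beta_3+\dot\beta_1/\beta_1)$ the system either splits into the equations $\dot z_k=z_k^2+h(t)$, or has $N=4$ and belongs to the series $S_n$.*
3. *$\beta_1\not\equiv0$, $\beta_2\equiv0$ and $N=4$. A change of time, a rescaling of $x$ and an affine change of $m$ bring the system to $\dot x_k=x_k^2-D$ together with one of the equations*
$$\dot m=\mathrm{const}\cdot D,\qquad \dot m=-m^2+\tfrac13(j^2-1)D+h(t),$$
*where $j$ is a positive integer and $\Phi_j=0$ identically in $t_0,g_2,g_3$.*

*For $N\ge5$ the list is unchanged if only the coefficients of the polynomial $\prod(x-Z_k)$ are required to be single-valued.*

*Remark 4.* The last sentence concerns the weaker requirement used in [4]. Thus for $N\ge5$ that approach yields equations of Painlevé type only when the particles decouple or the system reduces to a planar one.

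*Remark 5.* The condition $\Phi_j\equiv0$ is empty for $j=1$. For $j=2,3,5$ it reads $h=0$, $\dot h=0$ and $\dddot h=2h\dot h$ respectively. It cannot hold for $j=4$. By parity, it holds for every odd $j$ when $h$ is constant.

*Proof.* If $\beta_1\equiv0$, then $x_k=u(t)X_k$ with constant $X_k$. For generic data we can normalize $\frac1N\sum X_k^2=1$. This gives case 1.

If $\beta_1\beta_2\not\equiv0$, the stated substitution is invertible and leads to (1.1) with a symmetric $q$. So either no particle is active or all are. The forms $E_1,\dots,E_5$ are not symmetric, and Theorem 3.1 gives case 2.

Let $\beta_1\not\equiv0$ and $\beta_2\equiv0$. Rescaling $x$ and changing the time, we obtain $\dot x_k=x_k^2-D$. This subsystem must have the PP, because a generic solution of the equation for $m$ has no pole on a given path. It has the solution

$$x_1=-\frac{N-1}{(N-2)t},\qquad x_k=\frac1{(N-2)t}\quad(k>1).$$

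Along it the variation of $x_2-x_3$ is $t^{2/(N-2)}$. Hence $N=4$.

Put $y_i=\frac12(x_1+x_{i+1})$ for $i=1,2,3$. These variables satisfy the Euler equations $\dot y_1=2y_2y_3$ and their cyclic permutations. So the $x_k$ are meromorphic, and

$$D=y_1^2+y_2^2+y_3^2=\tfrac34\wp(t-t_0;g_2,g_3)$$

with arbitrary $t_0,g_2,g_3$.

If $\beta_4\equiv0$, an affine change of $m$ gives $\dot m=k(t)\wp$. Then $m$ is single-valued for every $t_0$ exactly when $k$ is constant.

Otherwise an affine change gives $\dot m=-m^2+k(t)\wp+h(t)$. So $m=\dot\psi/\psi$, where $\ddot\psi=(k\wp+h)\psi$. The PP holds exactly when the local monodromy at every pole of $\wp$ is scalar. This means that the exponent difference $j=\sqrt{1+4k(t_0)}$ is a positive integer, hence constant, and that there is no logarithm. Substituting the series $x^{(1-j)/2}\sum\psi_ix^i$, where $x=t-t_0$, shows that the latter condition is $\Phi_j=0$. This gives case 3.

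Finally, suppose that the coefficients of $\prod(x-Z_k)$ return to their initial values along a closed path. Then the particles undergo a permutation that preserves all their cross-ratios. For $N\ge5$, no nontrivial Möbius transformation permutes a generic set of $N$ points. So the permutation is trivial for generic data, and (R3) gives the PP. ∎

## 7. Conclusion

We have studied the systems $\dot z_k=z_k^2+q(z,t)$ for an arbitrary number of particles and an arbitrary polynomial $q$. The Painlevé property forces $q$ to have degree at most two and to involve at most four particles. The systems with four active particles are the series $S_n$ and the five systems $E_1,\dots,E_5$. Their general solutions are given by (5.2) and by (2.1) with (5.4). For identical particles we have obtained a necessary and sufficient criterion for every $N\ge4$.

We have not listed the non-autonomous systems with three active particles, and we have not determined all solutions of the condition $\Phi_j\equiv0$ for $j\ge6$.
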